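\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathsf{K}}
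\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title[The Chevalley--Weil formula for singular spaces and group schemes]{On the Chevalley--Weil formula for coherent sheaves on singular spaces and for finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group acting on a proper scheme or a compact complex space $X$. We prove a Chevalley--Weil formula for every coherent $G$-sheaf on $X$, with no condition on the dimension, the singularities or the ramification. The ramification modules are explicit finite averages of Euler characteristics on infinitesimal neighborhoods of the fixed loci. This contains the formulas of Liu--Liu for tame actions on reduced curves and of Liu--Lyu for manifolds.

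We then extend the formula to all finite group schemes $G$. Its ramification modules are induced from the inertia groups for every action if and only if the identity component of $G$ is nilpotent. For every other $G$ we construct a normal projective $G$-variety on which no formula with induced terms exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a proper scheme over an algebraically closed field $k$, or a compact complex space, with an action of a finite group $G$. The cohomology of a coherent $G$-sheaf $\sF$ defines a class
\[
\chi_G(\sF)=\sum_i(-1)^i[H^i(X,\sF)]
\]
in the Grothendieck ring $R_k(G)$ of $G$-modules. A formula of Chevalley--Weil type writes this class as a multiple of the regular representation plus \emph{ramification modules}. These have two features: they are local along the fixed loci, and they are induced from the inertia groups.

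The prototype is the formula of \cite{CW34} for differentials on a compact Riemann surface. It was extended to locally free sheaves on smooth curves by Ellingsrud--L\o nsted, Kani and Nakajima \cite{EL80, Kan86, Nak86}. K\"ock \cite{Koc04, Koc05} derived it from the Lefschetz fixed point theorem and allowed wild ramification. After the work of Tong \cite{Ton25} on nodal curves, Q.~Liu and W.~Liu \cite[Theorem~1.1]{LL25} proved such a formula for locally free sheaves on proper reduced curves with a tame action. W.~Liu and Lyu \cite{LLy25} then treated locally free sheaves on compact complex manifolds, and on smooth proper varieties when $|G|$ is invertible in $k$.

Our first result removes all of these hypotheses.

\begin{thm}[= Theorem~\ref{thm: groups}]\label{thm: A}
Let $X$ be a proper scheme or algebraic space over $k$, or a compact complex space, of dimension $d$. Let $G$ be a finite group acting on $X$, and $\sF$ a coherent $G$-sheaf. Then, in $R_k(G)_\QQ$,
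\begin{equation}\label{eq: A}
\chi_G(\sF)=\frac{\chi(\sF)}{|G|}[k[G]]+\sum_{(H,Z)}\frac{|H|}{|G|}\Ind_H^G\Lambda_{H,Z}(\sF).
\end{equation}
Here $H$ runs through the nontrivial cyclic subgroups of order invertible in $k$, and $Z$ through the connected components of the fixed subspace $X^H$. If $\sI_Z$ is the ideal of $Z$, then for every sufficiently large $j$,
\begin{equation}\label{eq: Lambda}
\Lambda_{H,Z}(\sF)=\frac{e_H}{|H|^d}\sum_{0\le i_1,\dots,i_d<|H|}\chi_H\bigl(\sF/\sI_Z^{\,j+i_1+\dots+i_d}\sF\bigr),
\end{equation}
where $e_H\in R_k(H)_\QQ$ is the idempotent whose Brauer character is the characteristic function of the generators of $H$.
\end{thm}

Thus $X$ may be non-reduced and non-projective, and the action may be wild and non-faithful. The theorem also holds over an arbitrary base field (Remark~\ref{rmk: field}). In Section~\ref{sec: compare} we recover the ramification modules of \cite{LL25} and \cite{LLy25} from \eqref{eq: Lambda}. We also show there that $d$ averages are needed in general, and that $Z$ cannot be replaced by $Z_{\mathrm{red}}$.

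One hypothesis remains in positive characteristic, namely that $G$ is reduced. It is natural to drop it, since singular varieties often have non-reduced automorphism group schemes. The cyclic subgroups are then replaced by the subgroups $\mu_n\subseteq G$, which may move in families. Accordingly, we consider the space of pairs $(x,\rho)$, where $\rho\colon\mu_n\hookrightarrow G_x$ and $n\geq2$. Its connected components, taken up to $G(k)\times\Aut(\mu_n)$, are called the \emph{sectors} of $(X,G)$. They are finite in number.

\begin{thm}[= Theorem~\ref{thm: schemes}]\label{thm: B}
Let $G$ be a finite group scheme acting on a proper algebraic space $X$ over $k$, and $\sF$ a coherent $G$-sheaf. Then, in $R_k(G)_\QQ$,
\[
\chi_G(\sF)=\frac{\chi(\sF)}{|G|}[k[G]]+\sum_\sigma\Gamma_G(\sF)_\sigma,
\]
where $\sigma$ runs through the sectors. The ramification module $\Gamma_G(\sF)_\sigma$ is given by a relative version of \eqref{eq: Lambda} (Definition~\ref{defn: sector module}). It has virtual degree $0$, is additive in $\sF$, and depends only on the formal completion of $(X,\sF)$ along the closure of the image of $\sigma$ in $X$.
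\end{thm}

So the first feature of the classical formula, locality, holds without exception. The second does not, and we determine exactly when it does. Put
\[
J_G(X):=\sum_{x\in X(k)}\Ind_{G_x}^GR_k(G_x)_\QQ\ \subseteq\ R_k(G)_\QQ .
\]

\begin{thm}[= Theorems~\ref{thm: nilpotent} and \ref{thm: converse}]\label{thm: C}
For a finite group scheme $G$ over $k$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item The identity component $G^\circ$ is nilpotent.
\item $\Gamma_G(\sF)_\sigma\in J_G(X)$ for all $X$, $\sF$ and $\sigma$ as in Theorem~\ref{thm: B}.
\item $\chi_G(\sL)\in J_G(X)$ for every invertible $G$-sheaf $\sL$ on every normal projective $G$-variety $X$.
\end{enumerate}
When they hold, \eqref{eq: A} and \eqref{eq: Lambda} remain valid, with $H$ running through the nontrivial subgroups isomorphic to some $\mu_n$, and with the factor $|H|/|G|$ replaced by the element $c_H$ of \eqref{eq: cH}, placed inside the induction.
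\end{thm}

Condition (1) covers all constant, commutative, unipotent and linearly reductive finite group schemes. Without it, (3) can fail already for $\sO_{\PP^1}$ (Example~\ref{ex: SL2}). As in \cite{LL25}, our identities are in the Grothendieck ring. When $G$ is not linearly reductive they concern composition factors, not isomorphism classes of modules.

We now describe the method and what it owes to earlier work. In \cite{LL25} a singular curve is compared with its normalization, and in \cite{LLy25} the local terms are built from normal bundles. Neither device suffices here. Instead, we blow up the fixed \emph{scheme} $X^H$, with ideal $\sI$. At each fixed point of the blow-up, $H$ acts nontrivially on the fiber of $\sO(1)$. This forces the sequence $e_H\chi_H(\sI^j\sF)$ to have average zero, which gives \eqref{eq: Lambda}.

The existence of local Lefschetz terms on singular schemes is due to Baum--Fulton--Quart, Quart and Thomason \cite{BFQ79, Qua79, Tho92}; see also \cite{Toe99, FT25}. Their relation with normal cones goes back to \cite{BFQ79}. For a finite group acting on a scheme, a decomposition of the shape \eqref{eq: A} can be obtained by combining these results with Artin's induction formula, as \cite{LLy25} does in the smooth case, and we use Artin's formula in the same way. What Theorem~\ref{thm: A} adds is the closed expression \eqref{eq: Lambda}, which needs no smooth ambient space or resolution, and the case of singular compact complex spaces. For group schemes, Artin's formula fails in general. In Theorem~\ref{thm: B} we replace it by the decomposition of equivariant $K$-theory due to Vezzosi--Vistoli \cite{VV02}. We know of no earlier form of Theorem~\ref{thm: C}.

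\medskip
\noindent{\bf Notation and Conventions.}
The field $k$ is algebraically closed, of characteristic exponent $p$.
\begin{itemize}
\item Algebraic spaces are separated and of finite type over $k$, and points are $k$-points. For complex spaces, $k=\CC$. Neither kind of space is assumed to be reduced, connected or equidimensional. We set $\dim\emptyset=-1$.
\item Subgroups, inertia groups $G_x$ and fixed subspaces $X^H$ are meant scheme-theoretically. The fiber of a sheaf $\sF$ at $x$ is $\sF|_x$.
\item For a finite group scheme $G$, we write $k[G]$ for the regular representation $\sO(G)$ and $|G|$ for its dimension. Conjugation by $\gamma\in G(k)$ is denoted by ${}^\gamma(\cdot)$.
\end{itemize}

\section{Preliminaries}

\subsection{Representation rings and dual cyclic subgroups}
Let $E\subseteq G$ be finite group schemes. For an $E$-module $V$, the induced module $\Ind_E^GV$ is the space of sections of the associated bundle on $G/E$. Induction is exact and transitive, and satisfies the projection formula \cite[I.3, I.5]{Jan03}. In particular,
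\begin{equation}\label{eq: regular}
\alpha\cdot[k[G]]=\deg(\alpha)[k[G]]\qquad(\alpha\in R_k(G)_\QQ),
\end{equation}
where $\deg$ is the virtual degree. For each character of $E$, the corresponding eigenspace of $k[G]$ has dimension $[G:E]$, being the space of sections of a line bundle on a scheme of this length.

A group scheme $H\cong\mu_n$ is called \emph{dual cyclic}. The ring $R_k(H)_\QQ\cong\QQ[t]/(t^n-1)$ is a product of fields. Let $F_H$ be the factor defined by the $n$-th cyclotomic polynomial, and $e_H$ its unit element. We regard $F_H=e_HR_k(H)_\QQ$ as an ideal. Its elements restrict to $0$ on every proper subgroup of $H$. If $H$ is a subgroup of an affine group scheme $G$, we have a ring homomorphism
\[
\tau_H\colon R_k(G)_\QQ\to F_H,\qquad \tau_H(\alpha)=e_H\Res^G_H\alpha .
\]
For $G=H$, it identifies the characters of $H$ with the $n$-th roots of unity in $F_H$.

If $G$ is a finite group, its dual cyclic subgroups are the cyclic subgroups of order prime to $p$, and $e_H$ is as in Theorem~\ref{thm: A}. The element $\sum_H\frac{|H|}{|G|}\Ind_H^Ge_H$ has Brauer character $1$, because each $p$-regular element generates exactly one such $H$ (cf.~\cite[\S 9.4]{Ser77}). The projection formula then gives Artin's formula
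\begin{equation}\label{eq: Artin}
\alpha=\sum_{H\text{ dual cyclic}}\frac{|H|}{|G|}\Ind_H^G\tau_H(\alpha)\qquad(\alpha\in R_k(G)_\QQ).
\end{equation}

\subsection{Means of sequences}\label{sec: means}
Fix $n\geq1$; in the applications $n=|H|$. For a sequence $a=(a_j)_{j\ge0}$ in a $\QQ$-vector space, put
\[
(Aa)_j=\tfrac1n(a_j+a_{j+1}+\dots+a_{j+n-1}).
\]
We say that $a$ has \emph{mean} $c$, of \emph{order at most} $s$, if $(A^sa)_j=c$ for all $j\gg0$. The mean is independent of $s$ and linear in $a$. If $\xi\neq1$ is an $n$-th root of unity and $P$ is a polynomial of degree less than $s$, then $A^s$ annihilates $(\xi^jP(j))_j$, since each application of $A$ lowers the degree of $P$.

\subsection{Equivariant \texorpdfstring{$K$}{K}-theory of diagonalizable groups}
Let $T$ be a diagonalizable group acting on an algebraic space $Y$, and let $G_0^T(Y)$ be the Grothendieck group of coherent $T$-sheaves. The \emph{support} of a prime ideal $\fp\subset R_k(T)_\QQ$ is the intersection of the kernels of the characters $\psi$ with $1-\psi\in\fp$. We use three results of Thomason.
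\begin{enumerate}[\rm (T1)]
\item If $Y'\subseteq Y$ is a $T$-stable closed subspace, then $G_0^T(Y')\to G_0^T(Y)\to G_0^T(Y\setminus Y')\to0$ is exact \cite[Theorem~2.7]{Tho87}.
\item If $\fp$ has support $H$, then $G_0^T(Y^H)_\QQ\to G_0^T(Y)_\QQ$ becomes an isomorphism after localization at $\fp$. If $Y$ is smooth, so is $Y^H$, and pull-back to $Y^H$ also becomes an isomorphism \cite[Th\'eor\`eme~2.1 and \S3]{Tho92}.
\item If $T$ is a torus and $Y$ is reduced and nonempty, then $Y$ has a nonempty $T$-stable open subspace of the form $T/T'\times U'$, where $U'$ is an affine scheme with trivial action \cite[Proposition~4.10]{Tho86}.
\end{enumerate}
For a dual cyclic subgroup $H\subseteq T$, the kernel $\fp_H$ of $\tau_H\colon R_k(T)_\QQ\to F_H$ is a maximal ideal with support $H$. We write
\[
\KK_H(Y):=\bigl(G_0^T(Y)_\QQ\bigr)_{\fp_H}.
\]

\begin{lem}\label{lem: nil}
Suppose that $T=H$, or that $T$ is a torus acting on $Y$ with finite inertia groups. Let $\alpha$ be a $\QQ$-linear combination of locally free $T$-sheaves with $\tau_H(\alpha|_y)=0$ for all $y\in Y^H$. Then $\alpha^s\KK_H(Y)=0$ for $s>\dim Y^H$.
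\end{lem}

\begin{proof}
By (T2) we may assume that $Y=Y^H$. Then reduced closed subspaces with $T$-stable support are $T$-stable, so by (T1) we may assume that $Y$ is reduced. By (T1) and induction on $\dim Y$, it suffices to find a dense $T$-stable open $U$ with $\alpha\KK_H(U)=0$. Removing the intersections of the irreducible components, we may assume that $Y$ is irreducible.

Take $U=T/T'\times U'$ as in (T3); if $T=H$, take $T'=H$ and any nonempty affine open $U'$. The group $T'$ is finite and contains $H$. Coherent $T$-sheaves on $U$ are the same as coherent sheaves on $U'$ graded by the characters of $T'$. Since $R_k(T')_\QQ$ is a product of fields, we get $\KK_H(U)=F_H\otimes G_0(U')$. Shrink $U'$ so that the graded pieces of the sheaves occurring in $\alpha$ are free. Then $\alpha$ acts on $\KK_H(U)$ as the scalar $\tau_H(\alpha|_y)=0$, where $y\in U$.
\end{proof}

\section{The Chevalley--Weil formula for finite groups}

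We construct the local terms in a relative situation, which will be needed in Section~\ref{sec: schemes}. Only the absolute case is used for Theorem~\ref{thm: A}.

\begin{setup}\label{setup: local}
We fix the following data.
\begin{itemize}
\item $H$ is a dual cyclic group of order $n$, and $T$ is either $H$ or a torus containing $H$.
\item $B$ is an algebraic space on which $T$ acts with finite inertia groups and $H$ acts trivially.
\item For a proper $T$-morphism $f\colon Y\to B$ and a coherent $T$-sheaf $\sF$ on $Y$, we put $\lambda(\sF)=\sum_i(-1)^i[R^if_*\sF]\in\KK_H(B)$.
\item $X\to B$ is a proper $T$-morphism, $d=\dim X$, and $\sI$ is the ideal of $X^H$. Each connected component $Z$ of $X^H$ is $T$-stable, and its ideal in $\sO_X$ is denoted by $\sI_Z$.
\end{itemize}
In the \emph{absolute case}, $T=H$ and $B$ is a point, so that $\KK_H(B)=F_H$ and $\lambda(\sF)=e_H\chi_H(\sF)$. In this case we also allow $X$ and $Y$ to be compact complex spaces.
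\end{setup}

\subsection{The local terms}

\begin{lem}\label{lem: twist}
Let $Y\to B$ be a proper $T$-morphism, $\sF$ a coherent $T$-sheaf on $Y$, and $\sL$ an invertible $T$-sheaf such that $H$ acts nontrivially on $\sL|_y$ for every $y\in Y^H$. If $s\geq\dim Y$ and $s>\dim Y^H$, then $A^s$ annihilates the sequence $\lambda(\sF\otimes\sL^{\otimes j})$.
\end{lem}

\begin{proof}
In the algebraic case, apply Lemma~\ref{lem: nil} to $\alpha=\frac1n\sum_{i=0}^{n-1}[\sL^{\otimes i}]$.

In the analytic case we fix $s$ and use induction on $\dim Y$. Filtering $\sF$ by the powers of the nilradical, we may assume that $Y$ is reduced. There is an $H$-equivariant proper modification $\pi\colon Y'\to Y$ such that $Y'$ is smooth and $\sE=\pi^*\sF/\text{torsion}$ is locally free. Indeed, take the canonical resolution \cite{BM97}, blow up on each connected component the first nonzero Fitting ideal of the pull-back of $\sF$, and resolve again. The Fitting ideal is then invertible, so $\sE$ is locally free by \cite[Lemma~1]{Lip69}.

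The kernel and cokernel of $\sF\to\pi_*\sE$, and the sheaves $R^i\pi_*\sE$ for $i>0$, are coherent $H$-sheaves on $H$-stable closed subspaces of smaller dimension. By induction, the projection formula and the Leray spectral sequence, it suffices to treat the sequence $\lambda(\sE\otimes\pi^*\sL^{\otimes j})$.

We have $\dim Y'^H<s$. Otherwise $H$ would fix an $s$-dimensional component of $Y'$ pointwise, and its image would be an $s$-dimensional subset of $Y^H$. The trace of a generator $h$ of $H$ embeds $F_H$ in $\CC$. By the holomorphic Lefschetz theorem \cite[(4.6)]{AS68}, the trace of $h$ on $\chi_H(\sE\otimes\pi^*\sL^{\otimes j})$ has the form
\[
\sum_{Z'}\xi_{Z'}^{\,j}P_{Z'}(j).
\]
Here $Z'$ runs through the components of $Y'^H$, $\xi_{Z'}$ is the eigenvalue of $h$ on $\pi^*\sL|_{Z'}$, and $P_{Z'}$ is a polynomial of degree at most $\dim Z'<s$. Since $\pi(Z')\subseteq Y^H$, we have $\xi_{Z'}\neq1$. We conclude by Section~\ref{sec: means}.
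\end{proof}

\begin{lem}\label{lem: conormal}
For $x\in X^H$, the $H$-module $\sI|_x$ does not contain the trivial character.
\end{lem}

\begin{proof}
Let $\fm$ be the ideal of $x$. The finite algebra $\sO_X/\fm^a$ is graded by the characters of $H$. The image $J$ of $\sI$ in it defines the fixed subscheme of its spectrum, so $J$ is generated by the homogeneous elements of nontrivial weight. Hence $J/\fm J$ is spanned by such elements. By the Artin--Rees lemma, $J/\fm J=\sI/\fm\sI$ for $a\gg0$.
\end{proof}

\begin{lem}\label{lem: Rees}
Let $\sM=\bigoplus_{j\geq0}\sM_j$ be a $T$-equivariant graded module over $\sR=\bigoplus_{j\ge0}\sI^j$, locally finitely generated and with each $\sM_j$ coherent. Then the sequence $\lambda(\sM_j)$ has mean $0$, of order at most $d$.
\end{lem}

\begin{proof}
Let $b\colon Y=\Proj\sR\to X$ be the blow-up of $X^H$, let $\sL=\sI\sO_Y=\sO_Y(1)$, and let $\widetilde\sM$ be the coherent $T$-sheaf on $Y$ associated with $\sM$. For $j\gg0$ we have
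\[
b_*(\widetilde\sM\otimes\sL^{\otimes j})=\sM_j,\qquad R^ib_*(\widetilde\sM\otimes\sL^{\otimes j})=0\quad(i>0).
\]
In the algebraic case this is Serre's theorem. In the analytic case, cover $X$ by the interiors of finitely many semianalytic Stein compacta. Their rings of functions are noetherian \cite{Fri67}, so $\sR$ and $\sM$ are locally of finite presentation, and the theorems of Grauert--Remmert \cite[Chapter~IV]{BS76} apply. Thus $\lambda(\sM_j)=\lambda(\widetilde\sM\otimes\sL^{\otimes j})$ for $j\gg0$.

If $y\in Y^H$, then $b(y)\in X^H$ and $\sL|_y$ is a quotient of $\sI|_{b(y)}$. By Lemma~\ref{lem: conormal}, $H$ acts nontrivially on $\sL|_y$. Moreover, $Y^H$ lies in the exceptional divisor, whose complement is dense in $Y$ and isomorphic to $X\setminus X^H$. Hence $\dim Y\le d$ and $\dim Y^H<d$, and Lemma~\ref{lem: twist} applies with $s=d$.
\end{proof}

\begin{prop}\label{prop: local}
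Let $\sF$ be a coherent $T$-sheaf on $X$.
\begin{enumerate}[\rm (1)]
\item For each connected component $Z$ of $X^H$, the sequence $\lambda(\sF/\sI_Z^j\sF)$ has a mean $\Lambda_{H,Z}(\sF)\in\KK_H(B)$, of order at most $d$.
\item $\Lambda_{H,Z}$ is additive on short exact sequences.
\item $\lambda(\sF)=\sum_Z\Lambda_{H,Z}(\sF)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a_j(\sF)=\lambda(\sF/\sI_Z^j\sF)$, and note that $\sI_Z=\sI$ near $Z$.

(1) Apply Lemma~\ref{lem: Rees} to $\sM_j=\sI_Z^j\sF/\sI_Z^{j+1}\sF$. Since $\lambda(\sM_j)=a_{j+1}-a_j$, the sequence $A^da$ is eventually constant.

(2) For an exact sequence $0\to\sF'\to\sF\to\sF''\to0$ we have
\[
a_j(\sF')-a_j(\sF)+a_j(\sF'')=\lambda(\sM_j),\qquad \sM_j=(\sF'\cap\sI_Z^j\sF)/\sI_Z^j\sF'.
\]
The module $\bigoplus_j\sM_j$ is supported on $Z$. It is locally finitely generated by the Artin--Rees lemma, applied over Stein compacta in the analytic case. So the right-hand side has mean $0$.

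(3) We have $\lambda(\sF)=\lambda(\sI^j\sF)+\sum_Z\lambda(\sF/\sI_Z^j\sF)$. Take means, and apply Lemma~\ref{lem: Rees} to $\sM_j=\sI^j\sF$.
\end{proof}

In the absolute case, part (1) says precisely that $\Lambda_{H,Z}(\sF)$ is given by \eqref{eq: Lambda}.

\subsection{The formula}
Let $G$ be a finite group acting on a proper algebraic space or a compact complex space $X$, and let $\sF$ be a coherent $G$-sheaf.

\begin{defn}[Ramification modules for a finite group]\label{defn: groups}
For a closed subset $Z\subseteq X$, set
\[
\Gamma_G(\sF)_Z:=\sum_H\frac{|H|}{|G|}\Ind_H^G\Lambda_{H,Z}(\sF).
\]
The sum is over the nontrivial dual cyclic subgroups $H\subseteq G$ for which $Z$ is a connected component of $X^H$. In each term, $Z$ carries the structure induced by $X^H$.
\end{defn}

This element has virtual degree $0$, is additive in $\sF$, and is induced from the inertia group of $Z$. It is zero for all but finitely many $Z$.

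\begin{thm}\label{thm: groups}
In $R_k(G)_\QQ$ we have
\[
\chi_G(\sF)=\frac{\chi(\sF)}{|G|}[k[G]]+\sum_Z\Gamma_G(\sF)_Z .
\]
\end{thm}

\begin{proof}
Apply \eqref{eq: Artin} to $\alpha=\chi_G(\sF)$. The trivial subgroup gives the first term. For $H\neq1$ we have $\tau_H(\alpha)=\sum_Z\Lambda_{H,Z}(\sF)$ by Proposition~\ref{prop: local}(3).
\end{proof}

\begin{rmk}\label{rmk: field}
The theorem holds verbatim for $X$ proper over any field $k_0$. Indeed, $e_H$ is a rational combination of permutation modules, so \eqref{eq: Lambda} makes sense over $k_0$. After extension to $k=\overline{k_0}$, it becomes the sum of the same expressions for the components of $Z_k$. Finally, extension of scalars is injective on Grothendieck rings \cite[\S14.6]{Ser77}.
\end{rmk}

\subsection{The cases of manifolds and of reduced curves}\label{sec: compare}
In the absolute case, consider the series
\[
h_Z(t)=\sum_{j\ge0}\lambda(\sI_Z^j\sF/\sI_Z^{j+1}\sF)\,t^j\in F_H[[t]].
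\]
Multiply it by $n^{-d}(1+t+\dots+t^{n-1})^d$. The partial sums of the coefficients of the product form, up to a shift, the sequence $A^da$ in the proof of Proposition~\ref{prop: local}. Hence the product is a polynomial, $h_Z$ is a rational function regular at $1$, and
\begin{equation}\label{eq: Abel}
\Lambda_{H,Z}(\sF)=h_Z(1).
\end{equation}

\begin{rmk}
Let $X$ be a compact complex manifold or a smooth proper variety, let $\sF$ be locally free, and let $\sN$ be the conormal bundle of $Z$. Then $\sI_Z^j\sF/\sI_Z^{j+1}\sF=\sF|_Z\otimes\Sym^j\sN$. Writing $\ch_H$ for the equivariant Chern character with coefficients in $F_H$, the Hirzebruch--Riemann--Roch theorem gives
\[
h_Z(t)=\int_Z\frac{\ch_H(\sF|_Z)\td(Z)}{\sum_i(-t)^i\ch_H(\wedge^i\sN)} .
\]
By \eqref{eq: Abel}, $\Gamma_G(\sF)_Z$ is the ramification module of \cite{LLy25}. At an isolated fixed point of an involution, with $\sF=\sO_X$ and $p\neq2$, we get $h_Z(t)=(1+t)^{-d}$. So the number $d$ of averages in \eqref{eq: Lambda} cannot be lowered.
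\end{rmk}

\begin{ex}[Smooth curves]\label{ex: smooth}
Let $\sE$ be a locally free $G$-sheaf on a smooth proper curve $C$, the action being arbitrary. For $P\in C$, let $\theta$ be the cotangent character of $G_P$, let $e$ be its order, and put
\[
\Theta_P=\frac1e\sum_{i=0}^{e-1}\Bigl(\frac{e-1}2-i\Bigr)\theta^i\in R_k(G_P)_\QQ .
\]
Let $H\subseteq G_P$ be dual cyclic and $\xi=\tau_H(\theta)$. If $\xi=1$, then $P$ is not isolated in $C^H$, and $\tau_H(\Theta_P)=0$. If $\xi\ne1$, then $P$ is isolated, $h_P(t)=\tau_H[\sE|_P]/(1-\xi t)$, and $\tau_H(\Theta_P)=1/(1-\xi)$. Thus \eqref{eq: Artin}, applied to $G_P$, yields
\[
\Gamma_G(\sE)_P=\frac{|G_P|}{|G|}\Ind_{G_P}^G\bigl(\Theta_P\cdot[\sE|_P]\bigr).
\]
In the same way, for a component $C_i$ with inertia group $I_i$,
\[
\Gamma_G(\sE)_{C_i}=\frac{|I_i|}{|G|}\Ind_{I_i}^G\Bigl(\chi_{I_i}(\sE|_{C_i})-\frac{\chi(\sE|_{C_i})}{|I_i|}[k[I_i]]\Bigr).
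\]
For a tame action and $P\in C_i$ we have $e=[G_P:I_i]$, and these are the modules of \cite[\S3.1]{LL25}.
\end{ex}

\begin{ex}[Reduced curves]
Let $C$ be a proper reduced curve with normalization $\nu\colon\tC\to C$, let $\sS=\nu_*\sO_{\tC}/\sO_C$, and let $\sE$ be a locally free $G$-sheaf. We claim that
\begin{equation}\label{eq: curves}
\Lambda_{H,Z}(\sE)=\sum_{\tZ}\Lambda_{H,\tZ}(\nu^*\sE)-\sum_{P\in Z}\tau_H[(\sE\otimes\sS)_P],
\end{equation}
where $\tZ$ runs through the components of $\tC^H$ lying over $Z$.

By additivity, we must identify the first sum with $\Lambda_{H,Z}(\nu_*\nu^*\sE)$. The ideal $\sI_Z\sO_{\tC}$ vanishes on the one-dimensional $\tZ$, and elsewhere defines a divisor. The points of this divisor that are not fixed by $H$ contribute $0$. At a fixed point $\tP$ of multiplicity $a$, with $\xi$ as in Example~\ref{ex: smooth}, we have $\xi^a\ne1$ by Lemma~\ref{lem: conormal}. Its contribution is the mean of $\tau_H[\nu^*\sE|_{\tP}](1-\xi^{aj})/(1-\xi)$, which is $\Lambda_{H,\tP}(\nu^*\sE)$. This proves \eqref{eq: curves}.

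Insert \eqref{eq: curves} in Theorem~\ref{thm: groups}, collect the terms belonging to each point and each irreducible component of $C$, and use \eqref{eq: Artin} for the groups $G_P$. The result is \cite[Theorem~1.1]{LL25}. That formula therefore holds for wild actions too, provided the modules on $\tC$ are those of Example~\ref{ex: smooth}.
\end{ex}

\begin{ex}
Let $p\ne2$, and let $H$ act on the cusp $y^2=x^3$ by $y\mapsto-y$, so that $F_H=\QQ$. At the singular point $P$ we have $\sI=(y)$. The traces on $\sO_P/\sI^j$ for $j\geq1$ are $3,0,3,0,\dots$, so the local term is $3/2$. The traces on $\sO_P/\fm^j$ are all equal to $1$. Thus the scheme structure of $Z$ is essential in \eqref{eq: Lambda}.
\end{ex}

\section{The Chevalley--Weil formula for finite group schemes}\label{sec: schemes}

\begin{setup}\label{setup: schemes}
In the rest of the paper we use the following notation.
\begin{itemize}
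\item $G$ is a finite group scheme acting on a proper algebraic space $X$, and $\sF$ is a coherent $G$-sheaf.
\item $G$ is embedded in $L=\mathrm{GL}(k[G])$ by the regular representation. We fix a basis of $k[G]$, and let $T\subseteq L$ be the diagonal torus and $W$ the group of permutation matrices. Another basis gives conjugate data.
\item $S=L/G$. This is a smooth affine variety on which $T$ acts with finite inertia groups.
\item $\sH$ is the set of dual cyclic subgroups $H\subseteq T$ with $S^H\neq\emptyset$. The point $lG$ lies in $S^H$ if and only if $l^{-1}Hl\subseteq G$. Hence $|H|$ divides $|G|$ for $H\in\sH$, and $\sH$ is finite.
\end{itemize}
\end{setup}

\subsection{The decomposition of the representation ring}
Each $S^H$ is smooth and affine, so $\KK_H(S^H)$ is a ring. Sending a $G$-module $V$ to the restriction of the vector bundle $L\times^GV$ defines a ring homomorphism
\[
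\Phi_H\colon R_k(G)_\QQ\to\KK_H(S^H).
\]
The next statement is a case of the decomposition of Vezzosi--Vistoli \cite{VV02}. We recall the argument, in the form that we need.

\begin{prop}\label{prop: VV}
The map $\Phi=(\Phi_H)_H$ is an isomorphism from $R_k(G)_\QQ$ onto $\bigl(\prod_{H\in\sH}\KK_H(S^H)\bigr)^W$.
\end{prop}

\begin{proof}
We have $G_0^L(S)=R_k(G)$, and the natural map $R_k(T)\otimes_{R_k(L)}G_0^L(S)\to G_0^T(S)$ is an isomorphism \cite[Proposition~4.1]{Mer97}. The ring $R_k(T)$ is finite over $R_k(L)=R_k(T)^W$. Hence $G_0^T(S)_\QQ$ is finite-dimensional, and its $W$-invariant part is $R_k(G)_\QQ$.

Being finite-dimensional, $G_0^T(S)_\QQ$ is the product of its localizations at the maximal ideals $\fp$ of $R_k(T)_\QQ$. Let $H$ be the support of $\fp$. By (T2), restriction identifies the localization at $\fp$ with that of $G_0^T(S^H)_\QQ$. If it is nonzero, then $S^H\neq\emptyset$, so $H$ is finite. The character group of $H$ embeds in the multiplicative group of the residue field of $\fp$. It is therefore cyclic, and $\fp=\fp_H$.
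\end{proof}

\begin{cor}\label{cor: nil}
\begin{enumerate}[\rm (1)]
\item If $\alpha\in R_k(G)_\QQ$ satisfies $\tau_{H'}(\alpha)=0$ for all dual cyclic $H'\subseteq G$, then $\alpha$ is nilpotent.
\item Let $\epsilon=[k[G]]/|G|$. Then $\Phi_H(\epsilon)=1$ for $H=1$, and $\Phi_H(\epsilon)=0$ for $H\neq1$.
\end{enumerate}
\end{cor}

\begin{proof}
The fiber of $L\times^GV$ at $lG\in S^H$ is the restriction of $V$ to $l^{-1}Hl$. So in (1), each $\Phi_H(\alpha)$ is nilpotent by Lemma~\ref{lem: nil}, and hence so is $\alpha$.

For (2), note that $\deg\epsilon=1$ and $\tau_{H'}(\epsilon)=0$ for $H'\ne1$. By the same lemma, $\Phi_1(1-\epsilon)$ and the $\Phi_H(\epsilon)$ with $H\neq1$ are nilpotent. They are idempotent by \eqref{eq: regular}, so they vanish.
\end{proof}

\subsection{Sectors and their ramification modules}
For $n\ge2$, let $I_n(X)$ be the space of pairs $(x,\rho)$, where $\rho\colon\mu_n\to G$ is an embedding and $x$ is fixed by $\rho$. It is a locally closed subspace of $X\times\underline{\Hom}(\mu_n,G)$, hence of finite type. It is empty unless $n$ divides $|G|$. A \emph{sector} $\sigma$ is an orbit of $G(k)\times\Aut(\mu_n)$ on the set of connected components of some $I_n(X)$. We denote by $X_\sigma$ the closure of the image of these components in $X$.

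Consider the algebraic space $\sX=L\times^GX$, which is proper over $S$. The sheaf $\sF$ induces a coherent $L$-sheaf on $\sX$. For $H\in\sH$, let $\sF_H$ be its restriction to $\sX_H=\sX\times_SS^H$. The morphism $\sX_H\to S^H$ is as in Set-up~\ref{setup: local}, and its fixed subspace is $\sX^H$. After the faithfully flat base change $L\to S$, the family $\sX\to S$ and its sheaf become constant with fiber $(X,\sF)$. So the direct images of this sheaf are the bundles $L\times^GH^i(X,\sF)$, and they commute with every base change. Therefore
\begin{equation}\label{eq: family}
\lambda(\sF_H)=\Phi_H(\chi_G(\sF)).
\end{equation}

Let $H\neq1$, and let $\sZ$ be a connected component of $\sX^H$. Its preimage in $L\times X$ is a $G$-torsor over $\sZ$, so $G(k)$ permutes the connected components of the preimage transitively. A pair $(l,x)$, with values in any $k$-scheme, lies over $\sX^H$ if and only if $l^{-1}Hl$ is contained in $G$ and fixes $x$. Choose an isomorphism $\iota\colon\mu_n\to H$. Then $(l,x)\mapsto(x,l^{-1}\iota l)$ maps the preimage of $\sZ$ into a single sector $\sigma(\sZ)$. This sector does not depend on $\iota$, and $\sigma(w\sZ)=\sigma(\sZ)$ for $w\in W$.

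\begin{defn}[Ramification modules for a finite group scheme]\label{defn: sector module}
For a sector $\sigma$, let $\Gamma_G(\sF)_\sigma\in R_k(G)_\QQ$ be the element with $\Phi_1(\Gamma_G(\sF)_\sigma)=0$ and
\[
\Phi_H(\Gamma_G(\sF)_\sigma)=\sum_{\sZ\subseteq\sX^H,\ \sigma(\sZ)=\sigma}\Lambda_{H,\sZ}(\sF_H)\qquad(1\neq H\in\sH).
\]
An element $w\in W$ carries $(H,\sZ,\sF_H)$ to $(wHw^{-1},w\sZ,\sF_{wHw^{-1}})$. So the right-hand sides form a $W$-invariant family, and $\Gamma_G(\sF)_\sigma$ exists and is unique by Proposition~\ref{prop: VV}.
\end{defn}

\begin{thm}\label{thm: schemes}
In $R_k(G)_\QQ$ we have
\[
\chi_G(\sF)=\frac{\chi(\sF)}{|G|}[k[G]]+\sum_\sigma\Gamma_G(\sF)_\sigma .
\]
Each $\Gamma_G(\sF)_\sigma$ has virtual degree $0$, is additive in $\sF$, and depends only on the formal completion of $(X,\sF)$ along $X_\sigma$, with its $G$-action.
\end{thm}

\begin{proof}
We compare the images of the two sides under each $\Phi_H$, using Corollary~\ref{cor: nil}(2). For $H=1$, \eqref{eq: regular} gives
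\[
\Phi_1(\chi_G(\sF))=\Phi_1(\epsilon\,\chi_G(\sF))=\Phi_1(\chi(\sF)\,\epsilon).
\]
For $H\neq1$, \eqref{eq: family} and Proposition~\ref{prop: local}(3) give
\[
\Phi_H(\chi_G(\sF))=\sum_\sZ\Lambda_{H,\sZ}(\sF_H)=\sum_\sigma\Phi_H(\Gamma_G(\sF)_\sigma).
\]
This proves the formula. Next, $\Phi(\epsilon\,\Gamma_G(\sF)_\sigma)=0$, so the virtual degree is $0$ by \eqref{eq: regular}. Additivity follows from Proposition~\ref{prop: local}(2). Finally, if $\sigma(\sZ)=\sigma$, then the preimage of $\sZ$ is set-theoretically contained in $L\times X_\sigma$. So every infinitesimal neighborhood of $\sZ$ lies in $L\times^GX'$ for some $G$-stable thickening $X'$ of $X_\sigma$. Hence the sheaves $\sF_H/\sI_\sZ^j\sF_H$ are determined by the formal completion.
\end{proof}

\section{Induction from the inertia groups}

We keep Set-up~\ref{setup: schemes} and prove Theorem~\ref{thm: C}. The implication (2)$\Rightarrow$(3) follows from Theorem~\ref{thm: schemes}, since $k[G]$ is induced from every subgroup. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1) are Theorems~\ref{thm: nilpotent} and \ref{thm: converse}.

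\subsection{Characters of induced modules}

\begin{lem}\label{lem: induced}
Let $H,E\subseteq G$ be subgroups, with $H$ dual cyclic, and let $\beta\in R_k(E)_\QQ$. Then
\[
\tau_H(\Ind_E^G\beta)=\sum_{\substack{\gamma\in G(k)/E(k)\\ H\subseteq{}^\gamma E}}\tau_H[\sO(G^\circ/{}^\gamma E^\circ)]\cdot\tau_H({}^\gamma\beta),
\]
where $H$ acts on $G^\circ/{}^\gamma E^\circ$ by conjugation.
\end{lem}

\begin{proof}
We may assume that $\beta=[V]$. The points of $G/E$ are the classes $\gamma\in G(k)/E(k)$, and $\gamma$ has inertia group ${}^\gamma E$. By (T2), the union of the connected components without an $H$-fixed point contributes $0$. The component of a fixed point $\gamma$ is $G^\circ/{}^\gamma E^\circ$, on which translation by $H$ becomes conjugation. Filter the sections of the bundle associated with $V$ over this component by the powers of the maximal ideal $\fm$. The graded pieces are $\fm^i/\fm^{i+1}\otimes{}^\gamma V$, which gives the stated term.
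\end{proof}

\begin{lem}\label{lem: weights}
Suppose that $p>1$. Let a diagonalizable group $H$ act by automorphisms on an infinitesimal group scheme $Q$, and let $Q'\subseteq Q''\subseteq Q$ be $H$-stable subgroups. The following hold in $R_k(H)$.
\begin{enumerate}[\rm (1)]
\item $[\sO(Q/Q')]=[\sO(Q/Q'')]\cdot[\sO(Q''/Q')]$.
\item $[\sO(Q/Q')]=\prod_i(1+w_i+\dots+w_i^{p-1})$ for some characters $w_i$ of $H$. In particular, each $w_i$ occurs in $\sO(Q/Q')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $\sO(Q/Q')$ is free over the local ring $\sO(Q/Q'')$, with closed fiber $\sO(Q''/Q')$. Filter it by the powers of the maximal ideal.

(2) Let $Q_i$ be the $i$-th Frobenius kernel of $Q$. Apply (1) to the chain $Q'\subseteq Q_1Q'\subseteq Q_2Q'\subseteq\cdots$. Each quotient $Q_{i+1}Q'/Q_iQ'$ is homogeneous under $Q_{i+1}/Q_i$, so we may assume that $Q$ has height at most one.

Let $\fq'\subseteq\fq$ be the Lie algebras and $u(\fq')\subseteq u(\fq)$ their restricted enveloping algebras. Then $\sO(Q/Q')$ is dual to $u(\fq)\otimes_{u(\fq')}k$. Choose $H$-eigenvectors $y_1,\dots,y_r$ forming a basis of a complement of $\fq'$ in $\fq$. By the Poincar\'e--Birkhoff--Witt theorem, the monomials $y_1^{a_1}\cdots y_r^{a_r}$ with $0\le a_i<p$ form a basis of $u(\fq)\otimes_{u(\fq')}k$. Take for $w_i$ the inverse of the weight of $y_i$.
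\end{proof}

We also need the following standard criterion.

\begin{lem}\label{lem: central}
The group $G^\circ$ is nilpotent if and only if all its dual cyclic subgroups are central in $G^\circ$. In that case there are only finitely many homomorphisms $\mu_n\to G$ for each $n$.
\end{lem}

\begin{proof}
We may assume that $p>1$. If $G^\circ$ is nilpotent, a dual cyclic subgroup $H\subseteq G^\circ$ acts trivially by conjugation on the quotients of a central series. By Lemma~\ref{lem: weights}(1), all weights of $H$ on $\sO(G^\circ)$ are trivial. So $H$ is central.

Conversely, suppose that all dual cyclic subgroups are central. Let $M$ be the largest diagonalizable subgroup of the center of $G^\circ$. The preimage of a subgroup $\mu_p\subseteq G^\circ/M$ would be diagonalizable \cite[XVII, 7.1.1]{SGA3}. It would then be a product of dual cyclic groups, hence central, contradicting the maximality of $M$. An infinitesimal group containing no $\mu_p$ is unipotent \cite[XVII, 4.6.1]{SGA3}. So $G^\circ/M$ is unipotent, and $G^\circ$ is nilpotent.

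Finally, write $\mu_n=\mu_{p^a}\times\mu_m$ with $p\nmid m$. A homomorphism to $G$ sends the first factor to $M$ and the second to $G(k)$. There are finitely many choices for each.
\end{proof}

\subsection{The case where \texorpdfstring{$G^\circ$}{the identity component} is nilpotent}
In this subsection $G^\circ$ is nilpotent. For a dual cyclic subgroup $H\subseteq G$, put $v_H=\tau_H[\sO(G^\circ/H^\circ)]$, with $H$ acting by conjugation. We claim that $v_H\neq0$. This is clear if $p=1$. Otherwise $H^\circ$ acts trivially by Lemma~\ref{lem: central}, so the characters $w_i$ of Lemma~\ref{lem: weights}(2) have order prime to $p$. Then none of the factors $\tau_H(1+w_i+\dots+w_i^{p-1})$ vanishes. We may therefore define
\begin{equation}\label{eq: cH}
c_H:=\frac{|H(k)|}{|G(k)|}\,v_H^{-1}\in F_H .
\end{equation}
We have $c_1=1/|G|$, and $c_H=\frac{|H|}{|G|}e_H$ if $G$ is a finite group.

Let $H,H'\subseteq G$ be dual cyclic and $\beta\in F_H$. Since elements of $F_H$ restrict to zero on proper subgroups of $H$, Lemma~\ref{lem: induced} gives
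\begin{equation}\label{eq: orthogonal}
\tau_{H'}\bigl(\Ind_H^G(c_H\beta)\bigr)=\frac1{|G(k)|}\sum_{\gamma\in G(k),\ {}^\gamma H=H'}{}^\gamma\beta .
\end{equation}

\begin{lem}\label{lem: detect}
If $\alpha\in R_k(G)_\QQ$ satisfies $\tau_H(\alpha)=0$ for all dual cyclic $H\subseteq G$, then $\alpha=0$.
\end{lem}

\begin{proof}
Let $u=\sum_H\Ind_H^Gc_H$, a finite sum by Lemma~\ref{lem: central}. By \eqref{eq: orthogonal}, $\tau_{H'}(1-u)=0$ for all $H'$. So $u$ is a unit, by Corollary~\ref{cor: nil}(1). The projection formula gives $\alpha u=\sum_H\Ind_H^G(c_H\tau_H(\alpha))=0$.
\end{proof}

Since $\underline{\Hom}(\mu_n,G)$ has finitely many points, the sectors are now the $G(k)$-orbits of pairs $(H,Z)$, where $H\subseteq G$ is a nontrivial dual cyclic subgroup and $Z$ is a connected component of $X^H$. The next theorem shows in particular that Theorem~\ref{thm: schemes} specializes to \eqref{eq: A} for a finite group.

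\begin{thm}\label{thm: nilpotent}
Suppose that $G^\circ$ is nilpotent. Then, for every sector $\sigma$,
\[
\Gamma_G(\sF)_\sigma=\sum_{(H,Z)\in\sigma}\Ind_H^G\bigl(c_H\Lambda_{H,Z}(\sF)\bigr),
\]
with $\Lambda_{H,Z}(\sF)$ given by \eqref{eq: Lambda}. In particular, $\Gamma_G(\sF)_\sigma\in J_G(X)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: detect} and \eqref{eq: orthogonal}, it suffices to show that
\begin{equation}\label{eq: sector character}
\tau_{H'}(\Gamma_G(\sF)_\sigma)=\sum_{Z\,:\,(H',Z)\in\sigma}\Lambda_{H',Z}(\sF)
\end{equation}
for each dual cyclic $H'\subseteq G$. Both sides vanish for $H'=1$, so let $H'\neq1$. Choose $l\in L(k)$ with $H:=lH'l^{-1}\subseteq T$, and identify $H$ with $H'$ by means of $l$. Let $B_0$ be the connected component of $S^H$ containing $lG$.

A coherent $T$-sheaf on $S^H$ is the sum of its $H$-eigensheaves. Taking their generic ranks on $B_0$ defines a map $\rk\colon\KK_H(S^H)\to F_H$. On a vector bundle these ranks can be read off at $lG$, so $\rk\circ\,\Phi_H=\tau_{H'}$. Put
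\[
\sQ_j=\bigoplus_{\sZ\subseteq\sX^H,\ \sigma(\sZ)=\sigma}\sF_H/\sI_\sZ^j\sF_H .
\]
Then the left-hand side of \eqref{eq: sector character} is the mean of $\rk\lambda(\sQ_j)$.

The fiber of $\sX_H$ over a point $l'G\in B_0$ is $X$, with $H$ acting through the homomorphism $h\mapsto l'^{-1}hl'$ to $G$. By Lemma~\ref{lem: central}, this homomorphism is locally constant in $l'$. As $B_0$ is connected, we can choose the representative $l'$ so that it is the same homomorphism as for $l$. Fixed subspaces commute with base change. Hence the restriction of $\sQ_j$ to every fiber over $B_0$ is $\bigoplus_Z\sF/\sI_Z^j\sF$, with $Z$ as in \eqref{eq: sector character}. By generic flatness and base change,
\[
\rk\lambda(\sQ_j)=\sum_Ze_{H'}\chi_{H'}(\sF/\sI_Z^j\sF).
\]
Taking means gives \eqref{eq: sector character}. The last assertion follows because $H\subseteq G_x$ for $(H,Z)\in\sigma$ and $x\in Z$.
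\end{proof}

\subsection{The case where \texorpdfstring{$G^\circ$}{the identity component} is not nilpotent}
Suppose now that $G^\circ$ is not nilpotent. By Lemma~\ref{lem: central}, it has a non-central dual cyclic subgroup $H$. Choose one of minimal order $n$. Then $n$ is a power of $p$, and the subgroup $H_1\subset H$ of index $p$ is central in $G^\circ$.

Let $N$ be the smallest normal subgroup of $G^\circ$ containing $H$. The automorphism group scheme of $\mu_n$ is \'etale, so a normal dual cyclic subgroup of $G^\circ$ is central. Hence $N\supsetneq H$.

\begin{lem}\label{lem: obstruction}
If $X^N=\emptyset$, then $\tau_H$ vanishes on $J_G(X)$.
\end{lem}

\begin{proof}
The conjugates of an inertia group under $G(k)$ are inertia groups. So by Lemma~\ref{lem: induced}, it suffices to show that $\tau_H[\sO(G^\circ/G_x^\circ)]=0$ whenever $H\subseteq G_x$.

Since $H\subseteq G_x^\circ$, conjugation and translation define the same action of $H$ on $G^\circ/G_x^\circ$. The central subgroup $H_1$ acts trivially. The group $H$ does not: the kernel of the translation action is a normal subgroup of $G^\circ$ contained in $G_x$, and $N\not\subseteq G_x$. Thus in Lemma~\ref{lem: weights}(2) all the $w_i$ satisfy $w_i^p=1$, and at least one of them is nontrivial. The corresponding factor is killed by $\tau_H$.
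\end{proof}

\begin{ex}\label{ex: SL2}
Let $p>2$, and let $G$ be the Frobenius kernel of $\mathrm{SL}_2$, acting on $\PP^1$. We can take for $H$ the diagonal $\mu_p$. Then $N=G$, because $\mathfrak{sl}_2$ is simple, and $G$ has no fixed point on $\PP^1$. Since $\chi_G(\sO_{\PP^1})=1$, Lemma~\ref{lem: obstruction} shows that $\chi_G(\sO_{\PP^1})\notin J_G(\PP^1)$.
\end{ex}

For general $G$ we use invariant complete intersections, in the manner of the Godeaux--Serre construction. They will avoid the fixed locus of $N$ while still meeting that of $H$.

\begin{thm}\label{thm: converse}
Suppose that $G^\circ$ is not nilpotent. Then there are a $G$-module $V$ and a $G$-stable normal irreducible complete intersection $X\subset\PP(V)$ such that $\chi_G(\sO_X(j))\notin J_G(X)$ for infinitely many $j>0$.
\end{thm}

\begin{proof}
Let $V=k[G]^{\oplus a}$ with $a$ large, and let $\PP=\PP(V)$ be the space of lines in $V$. Put $r=a[G:N]$. Every eigenspace of $N$ in $V$ has dimension $r$, so $\dim\PP^N=r-1$. Choose $m$ such that the invariant forms of degree $m$ embed $\PP/G=\Proj(\Sym V^\vee)^G$ in a projective space. Let $f_1,\dots,f_r$ be general invariant forms of degree $m$, and let $X\subset\PP$ be their zero scheme. These forms belong to a linear system without base points. Hence $X$ is a $G$-stable complete intersection of positive dimension, and $X^N=\emptyset$.

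We check that $X$ is normal. Let $U\subset\PP$ be the open set of points $[v_1,\dots,v_a]$ for which the $v_i$ span $k[G]$. Its complement has codimension $a-|G|+1$, so $X\setminus U$ has codimension at least $2$ in $X$. The inertia group of a point of $U$ acts on $k[G]$ by scalars and fixes the constant functions, so it is trivial. Thus $U\to U/G$ is a $G$-torsor, and its differential has rank $c=\dim\PP-\dim\Lie G$ everywhere. Consequently, for $x\in U$, the differentials at $x$ of the invariant forms of degree $m$ vanishing at $x$ form a space of dimension $c$. The tuples $(f_1,\dots,f_r)$ that vanish at $x$ with dependent differentials therefore have codimension $r+(c-r+1)$. So for a general tuple, the singular locus of $X\cap U$ has codimension at least
\[
c-r+1=a(|G|-[G:N])-\dim\Lie G\geq2
\]
in $X$. By Serre's criterion $X$ is normal. It is connected, being a complete intersection of positive dimension, and hence irreducible.

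Let $R=\Sym V^\vee/(f_1,\dots,f_r)$. Each character $\psi$ of $H$ occurs in $V^\vee$ with multiplicity $a[G:H]$, and $\prod_\psi(1-\tau_H(\psi)t)=1-t^n$. Since the $f_i$ are invariant and form a regular sequence,
\[
\sum_{j\geq0}\tau_H[R_j]\,t^j=\frac{(1-t^m)^{a[G:N]}}{(1-t^n)^{a[G:H]}} .
\]
As $[G:N]<[G:H]$, this function has a pole at $t=1$, so it is not a polynomial. Thus $\tau_H[R_j]\neq0$ for infinitely many $j$. For $j\gg0$ we have $[R_j]=\chi_G(\sO_X(j))$, and the theorem follows from Lemma~\ref{lem: obstruction}.
\end{proof}

\end{document}
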